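\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem,hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\tilde}{\widetilde}
\newcommand{\R}{\mathbb{R}}
\newcommand{\les}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Determination of wave systems from scattering]{Determination of semilinear wave systems and of wave map targets from scattering}
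\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify smooth semilinear wave systems $\Box u=F(t,x,u,\partial u)$ in three space dimensions, with $F$ vanishing to third order, by their scattering behaviour. Two such systems have the same small-data scattering operator if and only if they differ, near the zero solution, by a pointwise change of the unknown. The conclusion propagates to large solutions. As a consequence, the scattering of wave maps with arbitrarily small critical norm determines the universal cover of any complete target manifold up to isometry.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns systems of semilinear wave equations
\begin{equation}\label{nlw}
\Box u=F(z,u,\partial u),\qquad z=(t,x)\in\R\times\R^3,\quad u(z)\in\R^m,
\end{equation}
where $\Box=\partial_t^2-\Delta$ and $\partial=(\partial_t,\nabla)$. We ask how much of $F$ can be read off from the scattering operator. Hu, Killip, and Vi\c{s}an \cite{HKV} proved that a scalar, odd, quintic-type nonlinearity $F(t,x,u)$ can be recovered in full.

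This fails once $F$ may depend on $\partial u$. If $v$ is a scalar free wave, then $u=v+v^3$ solves a nonlinear equation of the form \eqref{nlw} and has the same asymptotics as $v$; compare Nirenberg's example in \cite{Kl}. The invariance of scattering under such substitutions is known in physics as the \emph{equivalence theorem} \cite{Bo,KOS}. We prove its converse for \eqref{nlw}: these substitutions are the only source of non-uniqueness.

We write $Ju=(u,\partial u)$ and denote the corresponding variable by $J=(u,p)\in\R^{5m}$.

\begin{definition}[Admissible nonlinearity]\label{D:adm}
A smooth map $F:\R^4\times\R^{5m}\to\R^m$ is \emph{admissible} if
\begin{enumerate}[label=(\roman*)]
\item $F$ and each of its derivatives are bounded when $J$ is bounded, uniformly in $z$;
\item $F(z,J)=O(|J|^3)$ as $J\to0$.
\end{enumerate}
\end{definition}

We assume no analyticity, symmetry, null condition, growth bound, or decay in $z$. For $k\geq5$, let $X^k$ be the Banach space of $u\in C^1(\R^4;\R^m)$ with $\partial u\in C_tH^k_x$ and
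\[
\|u\|_{X^k}:=\|wJu\|_{L^\infty_{t,x}}+\|\partial u\|_{L^\infty_tH^k_x}<\infty,\qquad w:=\jb{|t|+|x|}\jb{|t|-|x|}^{1/2}.
\]
Put $X=X^5$. Let $\cS\subset X$ be the space of free waves with Schwartz Cauchy data, equipped with the norm of $X$. Let $\cB_\eta$ be the set of $v\in\cS$ having a spacetime translate of norm less than $\eta$.

\begin{definition}[Solution]
We call $u\in X$ a \emph{solution with incoming wave} $v\in\cS$ if
\[
u=v+\cR F(z,Ju),\qquad\text{where}\quad \cR G(t):=\int_{-\infty}^t\frac{\sin((t-s)|\nabla|)}{|\nabla|}G(s)\,ds.
\]
The set of $v\in\cS$ for which such a solution exists is denoted $\cD_F$.
\end{definition}

\begin{theorem}[Scattering]\label{T:scat}
If $F$ is admissible, then $\cD_F$ is open in $\cS$ and contains $\cB_\eta$ for some $\eta>0$. For each $v\in\cD_F$, the solution $u_v$ is unique and smooth, and there is a unique finite-energy free wave $S_F(v)$ such that $\|\partial(u_v-S_F(v))(t)\|_{L^2}\to0$ as $t\to+\infty$.
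\end{theorem}

The map $S_F$ is the \emph{scattering operator}. Objects belonging to a second nonlinearity $\tilde F$ will carry a tilde. The next definition records when the substitution $\tilde u=\Phi(z,u)$ turns one equation into the other.

\begin{definition}[Equivalence]
A smooth map $\Phi(z,u)$, with $\Phi_u$ invertible, \emph{conjugates} $F$ to $\tilde F$ on an open set of points $(z,u,p)$ if on that set
\begin{equation}\label{conj}
\tilde F(z,\Phi,\partial_z\Phi+\Phi_up)=\Phi_uF(z,u,p)+\Box_z\Phi+2(\partial_z^\alpha\Phi_u)p_\alpha+\Phi_{uu}(p^\alpha,p_\alpha).
\end{equation}
We say that $F$ and $\tilde F$ are \emph{equivalent} if, for some $\rho>0$, they are conjugated on $\R^4\times\{|u|,|p|<\rho\}$ by a map satisfying
\begin{equation}\label{norm}
\Phi(z,0)=0,\qquad\Phi_u(z,0)=I.
\end{equation}
\end{definition}

\begin{theorem}\label{T:main}
Let $F$ and $\tilde F$ be admissible. Then $S_F=S_{\tilde F}$ on $\cB_\eta$ for some $\eta>0$ if and only if $F$ and $\tilde F$ are equivalent. The map $\Phi$ is then unique near $u=0$, and it is independent of $z$ if $F$ and $\tilde F$ are.
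\end{theorem}

In particular, a system with trivial scattering is, near zero, the free wave equation written in other variables. Differentiating \eqref{conj} twice in $p$ also shows that $\Phi(z,u)=u$ if both nonlinearities are affine in $p$, or if both depend only on $p$. In these cases $F=\tilde F$ near $J=0$.

Solutions that are small in $X$ only sample $F$ near $J=0$. Our second result determines the equation near every value of $(z,J)$ that the observed solutions attain.

\begin{theorem}\label{T:large}
Let $F$ and $\tilde F$ be admissible, and suppose that $S_F=S_{\tilde F}$ on an open set $\cO\subseteq\cD_F\cap\cD_{\tilde F}$ containing some $\cB_\eta$. For all $v_0\in\cO$ and $z_0\in\R^4$, there is a map $\Phi$ that conjugates $F$ to $\tilde F$ near $(z_0,Ju_{v_0}(z_0))$ and satisfies
\[
\tilde u_v(z)=\Phi(z,u_v(z))\qquad\text{for all $(v,z)$ near $(v_0,z_0)$}.
\]
This identity determines the germ of $\Phi$ at $(z_0,u_{v_0}(z_0))$.
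\end{theorem}

Theorem~\ref{T:large} remains true when the two unknowns take values in two different manifolds; see Section~\ref{S:large}. The basic example is the wave maps equation, to which we add a force $Y$. In a chart of a Riemannian manifold $N$, it reads
\begin{equation}\label{wm}
\Box u^i+\Gamma^i_{jk}(u)\,\partial^\alpha u^j\partial_\alpha u^k=Y^i(z,u).
\end{equation}
We consider solutions tending to a base point $o$ at infinity, and identify $T_oN$ with $\R^m$ by an orthonormal basis. The smooth vector field $Y(z,\cdot)$ is called admissible if it vanishes to third order at $o$ and if, together with all its derivatives, it is bounded on compact subsets of $N$ uniformly in $z$. Incoming and outgoing waves take values in $\R^m$, so the data reveal nothing about $N$ in advance except its dimension.

\begin{theorem}\label{T:wm}
Let $(N,o)$ and $(\tilde N,\tilde o)$ be smooth, complete, connected Riemannian manifolds of dimension $m$, with admissible forces $Y$ and $\tilde Y$. For any $\eta>0$, the following are equivalent.
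\begin{enumerate}[label=\textup{(\alph*)}]
\item The two scattering operators agree at every $v$ in their common domain with $\|\partial v(0,\cdot)\|_{H^{1/2}}<\eta$.
\item There is an isometry between the universal covers that preserves base points, has differential $I$ there, and carries the lift of $Y(z,\cdot)$ to that of $\tilde Y(z,\cdot)$ for every $z$.
\end{enumerate}
\end{theorem}

The norm in (a) controls both the energy and the scaling-critical norm $\dot H^{3/2}\times\dot H^{1/2}$. Taking $Y=-\operatorname{grad}V$, we see that scattering determines all the ingredients of the Lagrangian $\frac12\langle\partial^\alpha u,\partial_\alpha u\rangle-V(u)$ on a simply connected target: the manifold, its metric, and (up to a constant) the potential. Taking $N=\R^m$, we recover any admissible $F(t,x,u)$ for all $u$.

The recovery of a nonlinearity from scattering goes back to Morawetz and Strauss \cite{MS}, who treated analytic nonlinearities. S\'a Barreto, Uhlmann, and Wang \cite{SUW} treated smooth quintic-type $F(u)$. The deconvolution method of Killip, Murphy, and Vi\c{s}an \cite{KMV,KMV2} led to \cite{HKV}, which allows rougher nonlinearities than we do. For recent work in one dimension, see \cite{CMS}. Following Kurylev, Lassas, and Uhlmann \cite{KLU}, nonlinear scattering has also been used to determine the geometry of the \emph{domain} \cite{AILT,HSUZ}. In all these papers, the nonlinearity contains no derivatives.

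The works closest to our setting are those of Nathe and S\'a Barreto \cite{NS} and Nathe \cite{Na}. They recover the coefficients of null forms that are compactly supported in spacetime, by means of geometric optics. Such nonlinearities may be quadratic, but the support condition rules out wave maps into a curved target. For harmonic maps, Mu\~noz-Thon \cite{MT} showed that boundary data determine the Taylor series of the target metric at one point. In the physics literature, the perturbative amplitudes of \eqref{wm} are expressed through the curvature and its covariant derivatives at $o$; see \cite{AJM,CHP}. Taylor coefficients do not determine a smooth nonlinearity or metric, even locally. We know of no earlier classification of the kind in Theorem~\ref{T:main}, nor of an earlier determination of a smooth target from scattering.

We do not treat quasilinear equations. Nor can condition (ii) of Definition~\ref{D:adm} be replaced by the null condition; see Remark~\ref{R:quad}.

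Here is the plan of the proof. Section~\ref{S:scat} contains the forward theory. As in the method of Isakov \cite{Is}, we linearize about nonzero solutions. This produces two linear wave equations with the same scattering operator, and we must show that corresponding solutions are related pointwise by a matrix. The classical approach to time-dependent coefficients is through the light ray transform \cite{St}. It is unavailable here, since our coefficients extend along the light cone and the transform is not injective even on Schwartz functions.

We argue by causality instead. Write a free wave as $\int_{S^2}f(t-x\cdot\theta,\theta)\,d\theta$, as in Lax--Phillips theory \cite{LP}. The value of a solution at the origin depends only on the incoming profile $f(s,\theta)$ for $s\leq0$. It also depends only on the outgoing profile for $s\geq0$. When scattering is weak, a functional with both properties is controlled by its action on the trace $f(0,\cdot)$. This use of two-sided support conditions is in the spirit of Newton's Marchenko method \cite{Ne}.

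The main difficulty is to show that only the \emph{mean} of the trace matters. We do this in Section~\ref{S:small} by testing against waves of very long wavelength. For cubic nonlinearities, such waves generate radiation that does not disappear in the limit. We therefore first match the cubic terms of the two equations, in Section~\ref{S:red}, so that both generate the same radiation.

Once Theorem~\ref{T:main} is known, any two corresponding solutions are related pointwise at early and late times. In Section~\ref{S:large}, we fill in the remaining times by unique continuation outside a double cone. This idea was brought to inverse problems by Alexakis, Feizmohammadi, and Oksanen \cite{AFO}; see also \cite{AS}. Section~\ref{S:wm} assembles the resulting local isometries along wave maps that take values in a geodesic. The stability of such wave maps goes back to Sideris \cite{Si}.

\subsection{Notation}
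We write $A\les B$ if $A\leq CB$ for a constant $C$, and $\jb{s}=(1+s^2)^{1/2}$. Greek indices are raised with $\operatorname{diag}(1,-1,-1,-1)$, and $\zeta\cdot\zeta'$ is the associated product on $\R^4$. The norm of $H^k_{\mathrm{ul}}$ is the supremum of the $H^k$ norms over unit cubes in $\R^3$. The space $E^j$ consists of those $\psi\in C_t\dot H^1_x$ with $\partial\psi\in C_tH^j_x$ and $\|\psi\|_{E^j}:=\|\partial\psi\|_{L^\infty_tH^j_x}<\infty$. Evaluation at a point is continuous on $E^1$.

\section{Scattering theory}\label{S:scat}

We combine energy estimates with a pointwise bound of the type introduced by John \cite{Jo}.

\begin{lemma}\label{L:john}
If $|G|+|\nabla G|\leq w^{-5/2}$ at all times up to $t$, then $|J\cR G(t,x)|\les w(t,x)^{-1}$.
\end{lemma}

\begin{proof}
Let $M_\tau$ denote the spherical mean of radius $\tau$. Kirchhoff's formula gives
\[
|J\cR G(t,x)|\les\int_0^\infty(1+\tau)M_\tau[w^{-5/2}(t-\tau)](x)\,d\tau\les w^{-5/2}+\cR(w^{-5/2}).
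\]
Put $r=|x|$. In null coordinates, the formula for radial solutions yields
\[
\cR(w^{-5/2})\les\frac1r\int_{t-r}^{t+r}\int_{-\infty}^{t-r}\max(\jb\alpha,\jb\beta)^{-3/2}\min(\jb\alpha,\jb\beta)^{-5/4}\,d\beta\,d\alpha.
\]
If $r\leq|t|+1$, we bound the integrand by $\jb\alpha^{-3/2}\jb\beta^{-5/4}$ and obtain $r^{-1}\int_{t-r}^{t+r}\jb\alpha^{-3/2}d\alpha\les w^{-1}$. Otherwise, we bound it by $\jb\alpha^{-5/4}\jb\beta^{-3/2}$ and obtain $r^{-1}\jb{r-t}^{-1/2}\les w^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:scat}]
Fix $k\geq5$. For $u\in X^k$, consider the functions of time $\nu(u)=\|wJu(t)\|_{L^\infty}$ and $n(u)=\|\partial u(t)\|_{H^k}$. Since $\|Ju(t)\|_{C^3}\les n(u)$, interpolation on unit cubes gives
\begin{equation}\label{interp}
|Ju|\les w^{-\vartheta}\nu^\vartheta n^{1-\vartheta}\quad(0\leq\vartheta\leq1),\qquad|\nabla Ju|\les w^{-2/3}\nu^{2/3}n^{1/3}.
\end{equation}
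For $j=2,3$, let $\Pi_j$ be a product of one component of each of $Ju_1,\dots,Ju_j$. On a unit cube $Q$, we have $\|Ju\|_{H^k(Q)}\les\nu\|w^{-1}\|_{L^2(Q)}+\|\partial u\|_{H^k(Q)}$. We apply Moser's product estimate on each cube and sum the squares, using $\|w^{-j}(t)\|_{L^2}\les\jb t^{1-j}$. The result is
\begin{equation}\label{prod}
\|b\,\Pi_j(t)\|_{H^k}\les\jb t^{1-j}\|b\|_{H^k_{\mathrm{ul}}}\prod_{i=1}^j(\nu+n)(u_i).
\end{equation}

By Taylor's formula, $F(z,Ju)$ is a finite sum of terms $b(z,Ju)\Pi_3$, with $b$ satisfying Definition~\ref{D:adm}(i). The map $u\mapsto b(z,Ju)$ is smooth from $X^k$ to the Banach algebra $L^\infty_tH^k_{\mathrm{ul}}$. By \eqref{interp}, \eqref{prod}, Lemma~\ref{L:john}, and the energy inequality, $(b,u_1,u_2,u_3)\mapsto\cR(b\,\Pi_3)$ is a bounded multilinear map into $X^k$. Hence
\[
\cN_F(u):=u-\cR F(z,Ju)
\]
is smooth on $X^k$. For small $v\in X$, the contraction principle solves $\cN_F(u_v)=v$, with
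\begin{equation}\label{small}
\|u_v-v\|_X\les\|v\|_X^3,\qquad\|du_v-I\|_{X\to X}\les\|v\|_X^2.
\end{equation}
Here $d$ is the derivative in $v$. The constants are the same for all translates of $F$, so $\cB_\eta\subseteq\cD_F$ for small $\eta$.

For arbitrary $u,u'\in X^k$, let $B=\int_0^1F_J(z,\sigma Ju+(1-\sigma)Ju')\,d\sigma$ and $K\psi=\cR(BJ\psi)$. Then $\cN_F(u)-\cN_F(u')=(I-K)(u-u')$. Since $|B|\les w^{-2}$ and $|\nabla B|\les w^{-5/3}$, \eqref{interp} gives
\[
w^{5/2}\bigl(|BJ\psi|+|\nabla(BJ\psi)|\bigr)\les\nu(\psi)^{5/6}n(\psi)^{1/6}+\nu(\psi)^{2/3}n(\psi)^{1/3}.
\]
Put $e=\nu(\psi)+Mn(\psi)$. By Young's inequality, Lemma~\ref{L:john}, and \eqref{prod}, we can choose $M$ and then $M'$ so large that
\[
\nu(K\psi)(t)\leq\tfrac14\sup_{s\leq t}e(s),\qquad Mn(K\psi)(t)\leq M'\int_{-\infty}^t\jb s^{-2}e(s)\,ds.
\]
Thus $\|K\|\leq\frac12$ in the equivalent norm $\sup_te(t)\exp(-4M'\int_{-\infty}^t\jb s^{-2}ds)$. So $I-K$ is invertible on $X^k$, uniformly for $u,u'$ in bounded sets. It follows that $\cN_F$ is injective with invertible derivative. It is therefore a diffeomorphism onto an open set.

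Suppose now that $u\in X^k$ and $\cN_F(u)=v\in\cS$. Let a superscript $h$ denote translation in $x$ by a small vector $h$. Taking $u'=u^h$ above,
\[
(I-K)(u^h-u)=v^h-v+\cR(F^h-F)(z,Ju^h)=O(|h|)\quad\text{in }X^k.
\]
Hence $\partial u\in L^\infty_tH^{k+1}_x$, and \eqref{prod} gives $u\in X^{k+1}$. By induction, $u_v$ lies in every $X^k$. Recovering time derivatives from the equation, we see that $(v,z)\mapsto u_v(z)$ is smooth when $v$ is restricted to a finite-dimensional subspace of $\cS$.

Finally, \eqref{prod} shows that
\begin{equation}\label{sop}
S_F(v)=v+\int_\R\frac{\sin((t-s)|\nabla|)}{|\nabla|}F(\cdot,Ju_v)(s)\,ds
\end{equation}
has the required property, and that $\|\partial(u_v-v)(t)\|_{H^5}\les\jb t^{-1}$ for $t\leq0$.
\end{proof}

\begin{corollary}[Stability]\label{C:stab}
Let $F$ be admissible, and let $G_\epsilon$ be admissible with bounds independent of $\epsilon$. Any compact subset of $\cD_F$ lies in $\cD_{F+\epsilon^2G_\epsilon}$ for small $\epsilon$. As $\epsilon\to0$, the solutions converge in $X$ and the outgoing waves converge in energy to those for $F$.
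\end{corollary}

\begin{proof}
For small $\epsilon$, the map $u\mapsto\cN_F^{-1}(v+\epsilon^2\cR G_\epsilon(z,Ju))$ is a contraction on a ball of radius $O(\epsilon^2)$ about $u_v$, locally uniformly in $v$. Convergence of the outgoing waves follows from \eqref{prod} and \eqref{sop}.
\end{proof}

We will also need the linearized equation
\begin{equation}\label{lin}
\Box\psi=BJ\psi,\qquad B:=F_J(z,Ju_v).
\end{equation}
Let $\lambda=\|u_v\|_X$. With constants that are uniform for bounded $\lambda$,
\begin{equation}\label{Bbd}
\begin{gathered}
|B|+|\nabla B|\les\lambda^2w^{-2}+\lambda w^{-1}|\nabla Ju_v|,\\
\|B(t)\|_{L^\infty}+\|B(t)\|_{W^{2,3}}\les\lambda^2\jb t^{-4/3}.
\end{gathered}
\end{equation}
The second bound follows from $|B|\les\lambda^2w^{-2}$, \eqref{prod}, and the Gagliardo--Nirenberg inequality $\|B\|_{W^{2,3}}\les\|B\|_{L^\infty}^{1/3}\|B\|_{H^3}^{2/3}$. Since $\dot H^1\subset L^6$, we deduce
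\begin{equation}\label{Bop}
\|BJ\psi(t)\|_{H^j}\les\lambda^2\jb t^{-4/3}\|\partial\psi(t)\|_{H^j},\qquad j=0,1,2.
\end{equation}
By Gronwall's inequality, solutions of \eqref{lin} in $E^j$ correspond isomorphically to their incoming waves, to their outgoing waves, and to their Cauchy data at any time. For $\dot v\in\cS$, the solution with incoming wave $\dot v$ is $du_v(\dot v)$, and its outgoing wave is $dS_F(v)\dot v$.

\section{Reduction to equal cubic terms}\label{S:red}

We first record the basic properties of conjugacies. They include the easy direction of Theorem~\ref{T:main}.

\begin{lemma}\label{L:equiv}
Let $F,\tilde F$ be admissible and let $U\subseteq\R^4$ be open. At most one map $\Phi$ satisfying \eqref{norm} conjugates $F$ to $\tilde F$ on $U\times\{|u|,|p|<\rho\}$. If such a map exists with $U=\R^4$, then the following hold after decreasing $\rho$.
\begin{enumerate}[label=\textup{(\roman*)}]
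\item All derivatives of $\Phi$ are bounded, and $\Phi=u+O(|u|^3)$.
\item If $S_F(v)=S_{\tilde F}(v)$ and $|Ju_v|<\rho$ for $|t|\geq T$, then $\tilde u_v=\Phi(z,u_v)$ for $|t|\geq T$.
\item $S_F=S_{\tilde F}$ on $\cB_\eta$ for small $\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Differentiating \eqref{conj} in $p$ at $p=0$ gives
\begin{align*}
2\partial_z^\alpha\Phi_u&=\tilde F_{p_\alpha}(z,\Phi,\partial_z\Phi)\Phi_u-\Phi_uF_{p_\alpha}(z,u,0),\\
2\Phi_{uu}&=\tilde F_{p_0p_0}(z,\Phi,\partial_z\Phi)(\Phi_u\,\cdot\,,\Phi_u\,\cdot\,)-\Phi_uF_{p_0p_0}(z,u,0).
\end{align*}
Thus $\Xi=(\Phi,\partial_z\Phi,\Phi_u)$ satisfies a system $\partial_u\Xi=\mathcal G(z,u,\Xi)$ with $\Xi(z,0)=(0,0,I)$. The function $\mathcal G$ and its derivatives are locally bounded in $(u,\Xi)$, uniformly in $z$. Along each ray from $u=0$, this is an ordinary differential equation with parameter $z$. That proves uniqueness and the bounds in (i). The second identity also gives $\Phi_{uu}(z,0)=0$.

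Where $|Ju_v|<\rho$, the function $u'=\Phi(z,u_v)$ solves the equation for $\tilde F$, and $|J(u'-u_v)|\les w^{-3}$ by (i). Hence $u'$ has the same incoming and outgoing waves as $u_v$. Moreover,
\[
\|\Box(u'-\tilde u_v)\|_{L^2}\les\|w^{-2}J(u'-\tilde u_v)\|_{L^2}\les\jb t^{-4/3}\|\partial(u'-\tilde u_v)\|_{L^2}.
\]
Gronwall's inequality, started at $t=\pm\infty$, proves (ii). If $v\in\cB_\eta$ with $\eta$ small, then $|Ju_v|<\rho$ everywhere. Starting at $t=-\infty$, we then get $u'=\tilde u_v$ on $\R^4$, which proves (iii).
\end{proof}

By (i), equivalences can be composed. The next proposition therefore allows us to assume that $F$ and $\tilde F$ have the same cubic terms.

\begin{proposition}[Matching the cubic terms]\label{P:cubic}
If $S_F=S_{\tilde F}$ on $\cB_\eta$, then $F$ is equivalent to an admissible $F'$ with $F'-\tilde F=O(|J|^4)$.
\end{proposition}

The proof uses the following lemma, which we prove afterwards. Given a polynomial $c(\zeta_1,\zeta_2,\zeta_3)$ on $(\R^4)^3$, let $c[\varphi_1,\varphi_2,\varphi_3]$ be the trilinear expression obtained by letting $\zeta_j$ act as $\partial$ on the scalar function $\varphi_j$. Put $q=\zeta_1\cdot\zeta_2+\zeta_1\cdot\zeta_3+\zeta_2\cdot\zeta_3$.

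\begin{lemma}\label{L:alg}
Let $c$ be real, homogeneous, and affine in each $\zeta_j$. If $\int_{\R^4}c[\varphi_1,\varphi_2,\varphi_3]\varphi_4\,dz=0$ for all scalar free waves $\varphi_j$ with Schwartz data, then $c$ is a constant multiple of $q$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{P:cubic}]
Let $C(z;J,J,J)$ be the cubic Taylor term of $\tilde F-F$, with $C$ symmetric and trilinear. We compare the terms of order $\epsilon^3$ in $S_F(\epsilon v)=S_{\tilde F}(\epsilon v)$, using \eqref{small} and \eqref{sop}. Polarizing and pairing with a fourth free wave, we obtain
\[
\int_{\R^4}C(z;Jv_1,Jv_2,Jv_3)\cdot v_4\,dz=0\qquad\text{for all }v_j\in\cS.
\]
Fix $z_0$, and let $v_j$ be $\varphi_j((z-z_0)/\delta)$ times a coordinate vector of $\R^m$. Let $l$ be the highest degree in $p$ occurring in $C$. Multiply by $\delta^{l-4}$ and let $\delta\to0$. Since $w^{-4}\in L^1(\R^4)$, dominated convergence shows that each component of the degree $l$ part of $C(z_0)$ satisfies the hypothesis of Lemma~\ref{L:alg}.

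Consequently, either $C=0$, or $l=2$ and the degree two part of $C(z;J,J,J)$ equals $3\kappa(z)(u,p^\alpha,p_\alpha)$. Here $\kappa$ is trilinear with bounded derivatives, and it is symmetric because $C$ and $q$ are.

In the latter case, let $\Phi=u+\frac12\kappa(z)(u,u,u)$. The map $(u,p)\mapsto(\Phi,\partial_z\Phi+\Phi_up)$ is the identity up to cubic terms, so it is invertible on a ball independent of $z$. Thus \eqref{conj}, followed by a cutoff in $J$, defines an admissible $F'$ equivalent to $F$. The cubic term of $F'-F$ is $3\kappa(u,p^\alpha,p_\alpha)$ plus terms of lower degree in $p$. So the cubic term of $\tilde F-F'$ has degree at most one in $p$. By Lemma~\ref{L:equiv}(iii), the preceding argument applies to $F'$ and $\tilde F$, and it shows that this term vanishes.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:alg}]
Let $\zeta_1,\zeta_2,\zeta_3$ be null, with $\zeta_1,\zeta_2$ linearly independent and $q=0$. Then $\zeta_4=-\zeta_1-\zeta_2-\zeta_3$ is null. Both $\zeta_3$ and $\zeta_4$ are nonzero, since $\zeta_1+\zeta_2$ is not null.

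Let the spacetime Fourier transform of $\varphi_j$ be a smooth nonnegative density $\mu_j$ on the light cone, supported near $\zeta_j$ and positive at $\zeta_j$. The cone has distinct tangent planes at $\zeta_1$ and $\zeta_2$, so addition of the four frequencies is a submersion there. By Plancherel's theorem, the integral in the lemma is a nonzero multiple of the integral of $c$ against the nonzero positive measure $\delta(\zeta_1'+\dots+\zeta_4')\prod_j d\mu_j(\zeta_j')$. Shrinking the supports, we find $c(\zeta_1,\zeta_2,\zeta_3)=0$.

For fixed $\zeta_1,\zeta_2$, the hyperplane $\{\zeta_3:q=0\}$ meets the cone in an ellipsoid or a two-sheeted hyperboloid. This intersection affinely spans the hyperplane. As $c$ is affine in $\zeta_3$, it follows that $c/q$ does not depend on $\zeta_3$. The same argument applies to the other two variables. Hence $c/q$ is constant on triples of pairwise independent future null vectors. The future cone affinely spans $\R^4$, so $c$ is a multiple of $q$.
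\end{proof}

The benefit of matching the cubic terms is that the linearized coefficients then differ by an integrable amount.

\begin{lemma}\label{L:diff}
If $F-\tilde F=O(|J|^4)$ and $v\in\cD_F\cap\cD_{\tilde F}$, then the coefficients in \eqref{lin} satisfy $\|(B-\tilde B)(t)\|_{H^1}\les_v\jb t^{-11/9}$ for $t\leq0$.
\end{lemma}

\begin{proof}
Write $B-\tilde B=(F-\tilde F)_J(z,J\tilde u_v)+b\,J(u_v-\tilde u_v)$, where $b$ is an average of $F_{JJ}$. By \eqref{prod}, the first term is $O(\jb t^{-2})$ in $H^1$. We have $|b|\les w^{-1}$ and $|\nabla b|\les w^{-1}+|\nabla Ju_v|+|\nabla J\tilde u_v|$. Interpolating \eqref{interp} with the $L^2$ bounds on $\nabla Ju_v$ and $\nabla J\tilde u_v$ gives $\|b\|_{L^\infty}+\|b\|_{W^{1,3}}\les\jb t^{-2/9}$. So the second term is bounded in $H^1$ by a multiple of $\jb t^{-2/9}\|\partial(u_v-\tilde u_v)\|_{H^1}\les\jb t^{-11/9}$.
\end{proof}

\section{Causal determination of the nonlinearity}\label{S:small}

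The following proposition is the central step of the paper.

\begin{proposition}[Locality]\label{P:local}
Suppose that $F-\tilde F=O(|J|^4)$ and $S_F=S_{\tilde F}$ on $\cB_\eta$. There is $\epsilon>0$ with the following property. If $z_0\in\R^4$ and $v\in\cS$ satisfy $\|v(z_0+\cdot)\|_X<\epsilon$, then there is a matrix $\Lambda$ such that
\[
d\tilde u_v(\dot v)(z_0)=\Lambda\,du_v(\dot v)(z_0)\qquad\text{for all }\dot v\in\cS.
\]
\end{proposition}

We first deduce the classification from it.

\begin{proof}[Proof of Theorem~\ref{T:main}]
Lemma~\ref{L:equiv} gives sufficiency and uniqueness. If $F$ and $\tilde F$ are independent of $z$, then uniqueness forces $\Phi$ to equal each of its translates. To prove necessity, we may assume $F-\tilde F=O(|J|^4)$, by Proposition~\ref{P:cubic}.

Choose a linear map $y\mapsto v_y$ from $\R^{5m}$ to $\cS$ with $Jv_y(0)=y$. Let $\delta$ be small and $|z|<\delta$. By \eqref{small}, the map $y\mapsto Ju_{v_y}(z)$ fixes $0$ and has derivative $I+O(\delta)$ on $\{|y|<\delta\}$. It therefore has a smooth inverse $y(z,u,p)$ on $\{|u|,|p|<\rho\}$, where $\rho=\delta/4$. Define
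\[
\Phi=\tilde u_{v_{y(z,u,p)}}(z).
\]
Varying $p$ with $(z,u)$ fixed produces a variation $\dot v$ with $du_v(\dot v)(z)=0$. By Proposition~\ref{P:local}, $\partial_p\Phi=0$. Thus
\[
\tilde u_{v_y}(z)=\Phi(z,u_{v_y}(z))
\]
wherever $|u_{v_y}|,|\partial u_{v_y}|<\rho$. Applying $\Box$ gives \eqref{conj} for $|z|<\delta$ and $|u|,|p|<\rho$. From \eqref{small}, we get \eqref{norm} and $\Phi_u=I+O(\delta)$.

The same construction works about any point of $\R^4$, with the same $\delta$. By the uniqueness in Lemma~\ref{L:equiv}, the resulting maps agree on overlaps.
\end{proof}

It remains to prove Proposition~\ref{P:local}. All constants will be invariant under translation, so we take $z_0=0$ and $\|v\|_X<\epsilon$. Let
\[
\cH=H^1\bigl(\R;L^2(S^2;\R^m)\bigr),\qquad\cP f(t,x)=\int_{S^2}f(t-x\cdot\theta,\theta)\,d\theta.
\]
Taking the Fourier transform of $f(s,\theta)$ in $s$, we find that $\cP f$ is a constant multiple of
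\[
\sum_\pm\int_{\R^3}e^{\pm i(t|\xi|-x\cdot\xi)}\hat f\bigl(\pm|\xi|,\tfrac{\xi}{|\xi|}\bigr)\frac{d\xi}{|\xi|^2}.
\]
By Plancherel's theorem, $\cP$ is an isomorphism from $\cH$ onto the free waves in $E^1$, and $\|\nabla\partial\cP f(t)\|_{L^2}\les\|\partial_sf\|_{L^2}$.

Fix $\chi\in C_c^\infty((-2,2))$ equal to $1$ on $[-1,1]$. For $a\in L^2(S^2;\R^m)$ of mean zero and $R\geq1$, define the long waves
\[
f_R(s,\theta)=\chi(s/R)a(\theta),\qquad g_R=1_{s<0}\,(f_R-f_1).
\]
Their norms in $\cH$ grow like $R^{1/2}$. The next lemma shows that their interaction with $B$ nevertheless stays bounded. Its proof comes after that of the proposition.

\begin{lemma}\label{L:long}
If $h=\cP f_R$ or $h=\cP g_R$, then uniformly in $R\geq2$,
\[
\|h\|_{L^\infty_{t,x}}+\|\nabla\partial h\|_{L^\infty_tL^2_x}\les\|a\|_{L^2},\qquad\|BJh\|_{L^1_tH^1_x}\les\epsilon^2\|a\|_{L^2}.
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{P:local}]
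By \eqref{Bop}, the operator $K\psi=\cR(BJ\psi)$ has norm $O(\epsilon^2)$ on $E^1$. The solution of \eqref{lin} with incoming wave $\cP f$ is $\psi_f=(I-K)^{-1}\cP f$. Write its outgoing wave as $\cP\Sigma f$. Since $\psi_f=\cP f+(I-K)^{-1}\cR(BJ\cP f)$, we have
\begin{equation}\label{Sigma}
\|(\Sigma-I)f\|_{\cH}\les\|BJ\cP f\|_{L^1_tH^1_x}\les\epsilon^2\|f\|_{\cH}.
\end{equation}
Differentiating $S_F=S_{\tilde F}$ at $v$ and using the density of $\cS$, we get $\tilde\Sigma=\Sigma$.

For $y\in\R^m$, we have $\psi_{\chi y}(0)=4\pi y+O(\epsilon^2|y|)$. We may therefore choose $\Lambda$ so that the bounded linear map
\[
\ell:\cH\to\R^m,\qquad\ell(f)=\tilde\psi_f(0)-\Lambda\psi_f(0),
\]
satisfies
\begin{equation}\label{l0}
\ell(\chi y)=0\qquad\text{for all }y\in\R^m.
\end{equation}
We will show that $\|\ell\|\les\epsilon^2\|\ell\|$. For small $\epsilon$, this forces $\ell=0$ and proves the proposition.

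\emph{Step 1: causality.} If $f$ is supported in $s\geq0$, then $\cP f$ vanishes in the backward cone $\{|x|\leq-t\}$. So does each term of the Neumann series for $\psi_f$ and $\tilde\psi_f$. Hence
\begin{equation}\label{lplus}
\ell(f)=0\qquad\text{if }\supp f\subseteq\{s\geq0\}.
\end{equation}
If $f$ is supported in $s\leq0$, the time-reversed argument shows that the solutions of both equations with \emph{outgoing} wave $\cP f$ vanish at the origin. Because $\tilde\Sigma=\Sigma$, this gives $\ell(\Sigma^{-1}f)=0$. Therefore $\ell(f)=\ell(\Sigma^{-1}(\Sigma-I)f)$, and \eqref{Sigma} yields
\begin{equation}\label{lminus}
|\ell(f)|\les\|\ell\|\,\|BJ\cP f\|_{L^1_tH^1_x}\qquad\text{if }\supp f\subseteq\{s\leq0\}.
\end{equation}

\emph{Step 2: the long-wave limit.} We claim that if $a$ has mean zero, then
\begin{equation}\label{lsoft}
\limsup_{R\to\infty}|\ell(f_R)|\les\epsilon^2\|\ell\|\,\|a\|_{L^2}.
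\end{equation}
The wave $h_R=\cP f_R$ vanishes for $|t|+|x|\leq R$. In the backward cone, $BJh_R$ therefore coincides with $G_R:=1_{t\leq-R/2}\,BJh_R$. By causality,
\[
\psi_{f_R}(0)=\bigl[(I-K)^{-1}\cR G_R\bigr](0).
\]
Let $\cP e_R$ be the free wave that equals $\cR G_R$ for $t\geq-R/2$. By Lemma~\ref{L:long}, $\|e_R\|_{\cH}\les\epsilon^2\|a\|_{L^2}$. The difference $D_R=\cR G_R-\cP e_R$ is bounded in $E^1$ and supported in $t\leq-R/2$. So $D_R(0)=0$, and $\|KD_R\|_{E^1}=O(R^{-1/3})$ by \eqref{Bop}. It follows that
\[
\psi_{f_R}(0)=\psi_{e_R}(0)+o(1),\qquad\text{and likewise}\qquad\tilde\psi_{f_R}(0)=\tilde\psi_{\tilde e_R}(0)+o(1).
\]
By \eqref{Bbd},
\[
\|e_R-\tilde e_R\|_{\cH}\les\int_{-\infty}^{-R/2}\Bigl(\|B-\tilde B\|_{H^1}\|h_R\|_{L^\infty}+\jb t^{-4/3}\|\nabla\partial h_R\|_{L^2}\Bigr)\,dt.
\]
This tends to zero by Lemmas~\ref{L:diff} and~\ref{L:long}. Hence $\ell(f_R)=\ell(e_R)+o(1)$, which proves \eqref{lsoft}.

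\emph{Step 3: conclusion.} The function $f_R-f_1-g_R$ is supported in $s\geq0$, so \eqref{lplus} gives $\ell(\chi a)=\ell(f_R)-\ell(g_R)$. We estimate the last term by \eqref{lminus} and Lemma~\ref{L:long}, and let $R\to\infty$. This gives
\begin{equation}\label{la}
|\ell(\chi a)|\les\epsilon^2\|\ell\|\,\|a\|_{L^2}.
\end{equation}
Now let $f\in\cH$ be arbitrary. Write its trace as $f(0,\cdot)=y+a$, with $y$ constant and $a$ of mean zero. Since $f-\chi(y+a)$ has zero trace, we can write
\[
f=\chi y+\chi a+f_++f_-,\qquad\supp f_\pm\subseteq\{\pm s\geq0\},
\]
where each term has norm $O(\|f\|_{\cH})$ in $\cH$. By \eqref{Sigma}--\eqref{lminus} and \eqref{la}, we conclude that $|\ell(f)|\les\epsilon^2\|\ell\|\|f\|_{\cH}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:long}]
Normalize $\|a\|_{L^2}=1$. The first estimate holds because both profiles are $O(|a(\theta)|)$ and their $s$-derivatives are bounded in $L^2$.

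Put $r=|x|$, $w_+=\jb{|t|+r}$, and $w_-=\jb{|t|-r}$. We claim that
\begin{equation}\label{hbd}
|h|\les\begin{cases}(w_-/w_+)^{1/2}&\text{if }|t|+r\leq R,\\(R/w_+)^{1/2}&\text{if }|t|+r>R.\end{cases}
\end{equation}
Recall that $x\cdot\theta$ is uniformly distributed on $[-r,r]$. The set $\{\theta:|t-x\cdot\theta|\leq2R\}$ thus has area $O(R/w_+)$, and Cauchy--Schwarz gives the second case.

In the first case, $\cP f_R=0$. To treat $\cP g_R$, note that the caps $\Omega_\pm=\{\theta:\pm x\cdot\theta\geq|t|-2\}$ have area $O(w_-/w_+)$. If $t\geq0$, the integrand $g_R(t-x\cdot\theta,\theta)$ vanishes outside $\Omega_+$. If $t\leq0$, it equals $a(\theta)$ outside $\Omega_-$, and we may subtract $a(\theta)$ without changing the integral. Cauchy--Schwarz now completes the proof of \eqref{hbd}.

It follows that
\[
w^{-1}|h|\les w_-^{-1/4}\omega(t),\qquad\omega(t):=\jb t^{-5/4}+R^{1/2}(R+|t|)^{-3/2}.
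\]
Since $\|w^{-1}w_-^{-1/4}\|_{L^2_x}\les1$ and $\|\nabla Ju_v\|_{L^2_x}\les\epsilon$, the bounds \eqref{Bbd} give
\begin{align*}
\|BJh\|_{H^1}&\les\bigl\|(|B|+|\nabla B|)h\bigr\|_{L^2}+\bigl(\|B\|_{L^\infty}+\|B\|_{W^{1,3}}\bigr)\|\nabla\partial h\|_{L^2}\\
&\les\epsilon^2\bigl(\omega(t)+\jb t^{-4/3}\bigr).
\end{align*}
The integral of the right-hand side is $O(\epsilon^2)$, uniformly in $R$.
\end{proof}

\begin{remark}\label{R:quad}
The classification does not extend to quadratic null forms. Consider
\[
\Box u^1=\Box u^2=0,\qquad\Box u^3=Q:=\partial_1u^1\partial_2u^2-\partial_2u^1\partial_1u^2.
\]
Take Schwartz incoming data whose Fourier transforms vanish near the origin, and split $u^1,u^2$ into half-waves. By the null structure, each resulting piece of $Q$ lies in $L^1_tL^2_x$. Its Fourier transform $\hat Q(\sigma\pm|\xi|,\xi)$ is thus continuous in $\sigma$ with values in $L^2_\xi$. Each piece has Fourier support on one side of the light cone, so it vanishes on the cone. Hence all these waves scatter trivially. But the system is not equivalent to the free one: setting $F=0$ and $u=0$ in \eqref{conj} would give $\tilde F(z,0,p)=\Phi_{uu}(p^\alpha,p_\alpha)$.
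\end{remark}

\section{Determination along large solutions}\label{S:large}

We prove Theorem~\ref{T:large} for equations on manifolds. Let $N$ be a manifold with a distinguished chart centred at $o$. An \emph{admissible equation on $N$} assigns a nonlinearity to each chart, so that the transition maps are conjugacies. We require Definition~\ref{D:adm}(i) over compact subsets of each chart, and (ii) in the distinguished chart. Equation \eqref{wm} is admissible, with normal coordinates at $o$ as the distinguished chart.

The forward theory reduces to Section~\ref{S:scat} as follows. Choose a proper embedding of $N$ in $\R^m\times\R^{m'}$ that equals $u\mapsto(u,0)$ near $o$. One may take $(\chi_1u,1-\chi_2,(1-\chi_2)\iota)$, where $\iota$ is any proper embedding and $\chi_1,\chi_2$ are cutoffs in the chart, with $\chi_2=1$ near $o$ and $\chi_1=1$ near $\supp\chi_2$. The equation becomes $\Box u=\mathbf F(z,u,\partial u)$, with $\mathbf F$ defined for $u\in N$ and $p$ tangent to $N$. We extend $\mathbf F$ as a cutoff in $u$ times $\mathbf F(z,\pi(u),d\pi(u)p)$, where $\pi$ is the nearest-point projection. This extension is admissible.

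A solution with incoming wave $(v,0)$ lies in $N$ for $t\ll0$, because its last $m'$ components then vanish. It remains in $N$, by local existence in charts and local uniqueness. Conversely, a smooth solution in $N$ arises in this way if, outside a compact set, it lies in the distinguished chart and agrees with an element of $X$ with incoming wave $v$. Thus the scattering operator and its domain do not depend on the embedding, and Theorem~\ref{T:scat} and Corollary~\ref{C:stab} apply.

The linear input for Theorem~\ref{T:large} is the following statement, which needs no smallness.

\begin{proposition}\label{P:slab}
Let $P$ and $\tilde P$ be operators of the form $\Box+A^\alpha\partial_\alpha+V$ with smooth matrix coefficients on $\R^4$. Let $\Lambda_0$ be a smooth matrix function on $\{|t|>T\}$. Let $\mathcal L$ be a linear space of pairs of smooth functions $(\psi,\tilde\psi)$ such that
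\[
P\psi=0,\qquad\tilde P\tilde\psi=0,\qquad\tilde\psi=\Lambda_0\psi\quad\text{for }|t|>T.
\]
Suppose that the Cauchy data of these $\psi$ at some time are dense in $H^2_{\mathrm{loc}}\times H^1_{\mathrm{loc}}$. Then for each $z_0$, there is a matrix $\Lambda$ with $\tilde\psi(z_0)=\Lambda\psi(z_0)$ on $\mathcal L$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{T:large}]
Small solutions stay in the distinguished charts, so Theorem~\ref{T:main} provides an equivalence $\Phi_0$ there. We apply Lemma~\ref{L:equiv}(ii), whose proof involves only the regions $|t|\geq T$. It gives a $T$ such that $\tilde u_v=\Phi_0(z,u_v)$ for $|t|\geq T$ and all $v$ near $v_0$.

Fix such a $v$, and trivialize $u_v^*TN$ and $\tilde u_v^*T\tilde N$ over $\R^4$. The pairs $(du_v(\dot v),d\tilde u_v(\dot v))$ with $\dot v\in\cS$ form a space $\mathcal L$ as in Proposition~\ref{P:slab}. By \eqref{Bop} with $j=2$, the Cauchy data of $du_v(\dot v)$ are in fact dense in $H^3_{\mathrm{loc}}\times H^2_{\mathrm{loc}}$ at time $-T$, hence at every time. We conclude that for every $z$,
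\begin{equation}\label{ker}
du_v(\dot v)(z)=0\quad\Longrightarrow\quad d\tilde u_v(\dot v)(z)=0.
\end{equation}
Density also shows that $\dot v\mapsto J[du_v(\dot v)](z)$ is onto. The same holds for $\tilde u_v$.

Choose an $m$-dimensional subspace $L\subset\cS$ on which $\dot v\mapsto du_{v_0}(\dot v)(z_0)$ is bijective. For $(v,z,u)$ near $(v_0,z_0,u_{v_0}(z_0))$, the implicit function theorem gives a unique small $y=y(v,z,u)\in L$ with $u_{v+y}(z)=u$. By \eqref{ker}, the function $\tilde u_{v+y(v,z,u)}(z)$ is constant along segments in $v$. It is therefore a function $\Phi(z,u)$, which is smooth, as we see by taking $v=v_0$.

Taking $u=u_v(z)$ gives $\tilde u_v(z)=\Phi(z,u_v(z))$. Surjectivity for $\tilde u_v$ shows that $\Phi_u$ is invertible. Applying $\Box$ gives \eqref{conj} at the points $(z,Ju_v(z))$. By surjectivity for $u_v$, these points fill a neighbourhood of $(z_0,Ju_{v_0}(z_0))$. This also shows that the germ of $\Phi$ is unique.
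\end{proof}

To prove Proposition~\ref{P:slab}, we use two classical facts about a distributional solution $G$ of a system $\Box G+A^\alpha\partial_\alpha G+VG=0$ with smooth coefficients.
\begin{enumerate}[label=(\Alph*)]
\item If every null line through $z$ contains a point near which $G$ is smooth, then $G$ is smooth near $z$. See \cite[Theorem 26.1.1]{Ho}, and \cite{De} for systems.
\item Suppose that $G$ and a real function $\Theta$ are smooth near $z$. Suppose that $\partial^\alpha\Theta\,\partial_\alpha\Theta\neq0$ at $z$, and that the Hessian of $\Theta$ is positive on nonzero null vectors. If $G$ vanishes near $z$ on $\{\Theta>\Theta(z)\}$, then $G$ vanishes near $z$. This is \cite[Theorem 28.3.4]{Ho}; the underlying Carleman estimate applies to each component.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{P:slab}]
After translating and enlarging $T$, we may take $z_0=0$. Let $|\tau|>T$. Given a solution of $P\psi=0$ with data in $H^2_{\mathrm{loc}}\times H^1_{\mathrm{loc}}$, solve $\tilde P\tilde\psi=0$ with the Cauchy data of $\Lambda_0\psi$ at time $\tau$. Let $\ell(\psi)$ be a fixed component of $\tilde\psi(0)$. This functional is continuous, and it depends only on the data of $\psi$ in $\{t=\tau,\ |x|\leq|\tau|\}$. It is independent of $\tau$, because this is true on the dense subspace provided by $\mathcal L$.

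By Green's formula, the quantity
\[
\int_{\R^3}G\cdot\partial_t\psi-\partial_tG\cdot\psi+G\cdot A^0\psi\,dx
\]
is conserved when $\psi$ is a smooth solution and $G$ is a spatially compactly supported distributional solution of $P^*G=0$. Choose the Cauchy data of $G$ at one time so that this quantity equals $\ell(\psi)$. It then represents $\ell$ at every time. Hence $G$ vanishes on $\mathcal E\cap\{|t|>T\}$, where $\mathcal E=\{|x|>|t|\}$.

The function $|x|^2-t^2$ is affine along null lines. So every null line through a point of $\mathcal E$ stays in $\mathcal E$ in at least one direction. By (A), $G$ is smooth in $\mathcal E$.

Suppose that $\supp G$ contains a point with $|x|^2-t^2=\sigma>0$. Choose $c\in(0,1)$ with $(1-c)(T+1)^2<\sigma$. Maximize $\Theta=|x|^2-ct^2$ over the compact set $\supp G\cap\{|t|\leq T+1\}$. The maximum is at least $\sigma$, so a maximizer lies in $\mathcal E$ and hence has $|t|\leq T$. At this point, $\partial^\alpha\Theta\,\partial_\alpha\Theta=4(c^2t^2-|x|^2)<0$. The Hessian of $\Theta$ on a nonzero null vector $\zeta$ is $2(1-c)\zeta_0^2>0$. By (B), $G$ vanishes near the maximizer, which is a contradiction.

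Thus $G=0$ in $\mathcal E$, and its Cauchy data at $t=0$ are supported at the origin. So $\ell(\psi)$ is a finite combination of derivatives of the data of $\psi$ at the origin. The only such functionals that are continuous on $H^2(\R^3)\times H^1(\R^3)$ are the linear functions of $\psi(0)$.
\end{proof}

\section{Determination of the target manifold}\label{S:wm}

We call a local diffeomorphism between Riemannian manifolds \emph{affine} if it preserves the Levi-Civita connections. On a connected domain, an affine map is determined by its value and differential at one point. If that differential is isometric, the map is a local isometry. For these facts and the completeness results used below, see \cite[Chapters IV and VI]{KN} and \cite[Chapter 7]{dC}.

\begin{proof}[Proof of Theorem~\ref{T:wm}]
A solution lifts to the universal cover. The complement of a large ball in $\R^4$ is connected, so exactly one lift tends to the chosen base point at infinity. Conversely, solutions in the cover project to solutions in $N$. Passing to the universal cover therefore leaves the scattering operator unchanged. This proves that (b) implies (a). For the converse, we may assume that $N$ and $\tilde N$ are simply connected.

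Let $\cO$ be the set of incoming waves in (a). The norm in (a) is translation invariant and is controlled by the norm of $X$. So $\cO$ is open and contains some $\cB_{\eta'}$, and Theorem~\ref{T:large} applies.

For \eqref{wm}, both sides of \eqref{conj} are polynomials in $p$. Comparing the quadratic terms gives
\[
\Phi_{uu}+\tilde\Gamma(\Phi)(\Phi_u\,\cdot\,,\Phi_u\,\cdot\,)-\Phi_u\Gamma(u)=0.
\]
That is, $\Phi(z,\cdot)$ is affine. For each $v\in\cO$ and $z\in\R^4$, we thus obtain an affine germ $\Psi_{v,z}$ at $u_v(z)$ that sends this point to $\tilde u_v(z)$. For fixed $z$ and nearby $v$, these are germs of a single map. At $v=0$, both linearized equations are free, so $\Psi_{0,z}$ sends $o$ to $\tilde o$ with differential $I$.

Let $\xi\in T_oN$. Since $H^{3/2}(\R^3)$ does not embed in $L^\infty$, there is a scalar free wave $\varphi$ with Schwartz data such that $\varphi(0,0)=1$ and $|\xi|\,\|\partial\varphi(0,\cdot)\|_{H^{1/2}}<\eta$. A geodesic composed with a free wave solves the unforced equation. So, in the absence of a force, the incoming waves $v_\tau=\tau\varphi\xi$ have the global solutions
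\begin{equation}\label{geo}
u_{v_\tau}=\exp_o(\tau\varphi\xi),\qquad0\leq\tau\leq1.
\end{equation}
The same holds in $\tilde N$.

\emph{Step 1: the case $Y=\tilde Y=0$.} Consider the space of germs of local isometries from $N$ to $\tilde N$, with the sheaf topology. It is Hausdorff, since an isometry of a connected domain is determined by any one germ. Let $W$ be the component containing $\Psi_{0,0}$. Pull back the metric of $N$ by the source map. Then $W$ is a connected Riemannian manifold, and the source and target maps $W\to N$ and $W\to\tilde N$ are local isometries.

By \eqref{geo}, $v_\tau\in\cO$ for $0\leq\tau\leq1$. The affine germs $\Psi_{v_\tau,0}$ continue $\Psi_{0,0}$, so they are all isometric and form a path in $W$. This path projects to $\tau\mapsto\exp_o(\tau\xi)$ and is therefore a geodesic. As $\xi$ was arbitrary, the exponential map of $W$ at $\Psi_{0,0}$ is defined on the whole tangent space.

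By the Hopf--Rinow theorem, $W$ is complete. A local isometry from a complete manifold to a connected one is a covering. Since $N$ and $\tilde N$ are simply connected, both maps out of $W$ are isometries. We obtain an isometry $\Psi:N\to\tilde N$ with $\Psi(o)=\tilde o$ and $d\Psi(o)=I$.

\emph{Step 2: the metric in the general case.} The rescaling $u\mapsto u(z_0+\epsilon\,\cdot)$ replaces $Y$ by $\epsilon^2Y(z_0+\epsilon z,\cdot)$. For $\epsilon\leq1$, replacing $v$ by
\[
v^\epsilon:=v((\cdot-z_0)/\epsilon)
\]
does not increase the norm in (a). So (a) holds for the rescaled forces. Letting $\epsilon\to0$ and using Corollary~\ref{C:stab}, we find that (a) holds for the unforced equations. Step 1 now provides the isometry $\Psi$.

\emph{Step 3: the force.} We return to the forced equations and fix $z_0$ and $\xi$. Apply Corollary~\ref{C:stab} to the compact set $\{v_\tau:0\leq\tau\leq1\}$ and rescale. For small $\epsilon$, the path $\tau\mapsto v^\epsilon_\tau$ lies in $\cO$. Moreover, $u_{v_1^\epsilon}(z_0)\to\exp_o\xi$ as $\epsilon\to0$.

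For each $z$, the affine germs $\Psi_{v_\tau^\epsilon,z}$ continue the germ of $\Psi$ at $o$. They are therefore all germs of $\Psi$, and so $\tilde u_{v_1^\epsilon}=\Psi\circ u_{v_1^\epsilon}$ on $\R^4$. Since $\Psi$ is an isometry, comparing the two equations at $z_0$ gives
\[
d\Psi\,Y(z_0,u)=\tilde Y(z_0,\Psi(u))\qquad\text{at }u=u_{v_1^\epsilon}(z_0).
\]
Letting $\epsilon\to0$, we obtain this identity at $\exp_o\xi$. By completeness, every point of $N$ has this form, and (b) follows.
\end{proof}

\end{document}
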